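# Universality of parametric level correlations for Wigner matrices, with a sharp condition on the perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Simons–Altshuler universality of parametric level correlations for real Wigner matrices with a deterministic perturbation. For every perturbation, the joint law of the levels and their velocities at several parameter values agrees with that of the Gaussian Orthogonal Ensemble, up to an inverse power of the matrix size. The dependence on the perturbation is controlled by one number, an effective rank $R$. The staircase statistics and the velocity distribution all take their universal form if and only if $R\to\infty$. When $R$ grows as a power of the matrix size, we also obtain the parametric number variance and both velocity autocorrelations. The excess kurtosis of the velocities is asymptotically $12/R$, so the condition can be tested on a measured spectrum.

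---

The levels of a chaotic wave system with time-reversal symmetry are expected to follow the local statistics of the Gaussian Orthogonal Ensemble (GOE). For matrices with independent entries, known as Wigner matrices, this is now a theorem [1]. Much less has been proved about the way the levels move when the system is changed.

Simons and Altshuler [2] conjectured that this motion is universal as well. Let $X$ be an external parameter and $\Delta$ the mean spacing. In the variables

$$\varepsilon=E/\Delta,\qquad x=\big\langle(d\varepsilon/dX)^2\big\rangle^{1/2}X,\tag{1}$$

the correlations should depend neither on the system nor on the perturbation. Schaadt and Kudrolli [3] tested three correlators on a vibrating plate and found good agreement, although their velocity distribution was slightly asymmetric.

The conjecture needs a hypothesis, because local perturbations give other statistics [4–6]. Their crossover to extended perturbations has been calculated for invariant ensembles and by supersymmetry [6]. For Wigner matrices, the rigorous results fall into three groups:

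- The spectrum at a single parameter value is universal [7,8].
- Gaps decorrelate at separations far beyond the scale (1) [9].
- At $X=0$, velocities are Gaussian if the effective rank grows as a power of the dimension [10]. Finitely many matrix elements, or eigenvector components, are jointly Gaussian [11,12].

These results do not give the joint law of the spectra at separations $x$ of order one. To our knowledge, that law has not been established for Wigner matrices.

In this paper we establish it for the family $H+XV$. Here $H$ is a real symmetric $N\times N$ matrix whose entries on and above the diagonal are independent and centered. The variables $\sqrt N H_{jk}$ have one law of variance 1 off the diagonal and one law of variance 2 on it, with tails at most $Ce^{-t^{1/C}}$. The Gaussian case, the GOE, is denoted by $W$. The perturbation $V$ is any deterministic real symmetric matrix, shifted and scaled so that $\operatorname{Tr}V=0$ and $\operatorname{Tr}V^2=1$. Its effective rank is

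$$R=1/\operatorname{Tr}V^4\in[1,N].\tag{2}$$

Let $\lambda_1(X)\le\dots\le\lambda_N(X)$ be the levels, $\lambda_j'$ their right derivatives, and $n(X,E)$ the number of levels up to $E$. Let $\gamma_j$ be the $j/N$ quantile of the semicircle density $\rho$. The *bulk* is a fixed compact subinterval of $(-2,2)$, together with the corresponding indices. We enlarge it slightly when needed. Near $\gamma_i$, Eq. (1) becomes $\varepsilon=N\rho\lambda$ and $x\simeq\sqrt2\rho X$ by Theorem 3 below. These factors are the same for all the families we compare, so we omit them.

Fix $p$, and take $X_1,\dots,X_p$ in a fixed bounded interval. For a bulk index $i$, consider

$$Z=\Big(N[\lambda_{i+k}(X_\alpha)-\lambda_i(0)],\;N\lambda'_{i+k}(X_\alpha)\Big)_{|k|\le N^\sigma,\ \alpha\le p}.\tag{3}$$

We call two families *equivalent* if the following holds for some $\sigma>0$ and all large $N$. The two expectations of $g(Z)$ differ by at most $N^{-\sigma}$ whenever $|g|\le1$ and $g$ is 1-Lipschitz in the maximum norm, uniformly in $i$ and the $X_\alpha$.

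Fix also $b>0$ and a bulk interval $J$ with $|J|\ge N^{-1+b}$. The correlators measured in Ref. [3] are

$$v(X)=\frac1{|J|}\int_J\mathbb E\,[n(X,E)-n(0,E)]^2\,dE,\qquad c(X)=\frac{N^2}2\,\mathbb E\,\lambda_i'(0)\lambda_i'(X),$$

$$\tilde c(X)=\frac{N^2}{2}\,\frac{\sum_j\mathbb E\,f_j\,\lambda_i'(0)\lambda_j'(X)}{\sum_j\mathbb E\,f_j},\qquad f_j=f\big(N[\lambda_j(X)-\lambda_i(0)]\big).\tag{4}$$

The fixed, compactly supported Lipschitz function $f$ is a bin around the chosen energy separation. Finally, for bounded $y_1,\dots,y_p$ and $E$ uniform in $J$, define the *staircase vector* $\nu\in\mathbb Z^p$ by

$$\nu_\alpha=n(X_\alpha,E+y_\alpha/N)-n(0,E).$$

All constants below are independent of $N$ and $V$.

**Theorem 1.** *For every $V$, the families $H+XV$ and $W+XV$ are equivalent.*

**Theorem 2.** *Let $H_1+XV_1$ and $H_2+XV_2$ be two families, and let $R_0$ be the smaller of their effective ranks.*

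*(a) If $R_0\ge N^b$, the families are equivalent. Their values of $v(X)$, of $c(X)$, and of the numerator and denominator of $\tilde c(X)$ differ by $O(N^{-\sigma})$.*

*(b) For any $R_0$, the laws of their staircase vectors are within total variation distance $CR_0^{-1/14}+N^{-\sigma}$.*

**Theorem 3.** *For each fixed $q\ge2$, the $q$th cumulant of $N\lambda_i'(0)$ equals $2^{q-1}(q-1)!\operatorname{Tr}V^q+O(N^{-\sigma})$, and the mean is $O(N^{-\sigma})$. In particular, up to $O(N^{-\sigma})$,*

$$\text{skewness}=2\sqrt2\operatorname{Tr}V^3,\qquad\text{excess kurtosis}=12/R.\tag{5}$$

*The velocity is asymptotically Gaussian if and only if $R\to\infty$.*

The universal predictions refer to the model in which $H_2=W$ and $V_2$ is the normalized traceless part of an independent GOE matrix. In that model the effective rank is at least $N/C$, except with exponentially small probability. Thus *the staircase laws and the velocity distribution all approach their universal form if and only if the excess kurtosis of the velocity tends to zero.*

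The proofs use five published results. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. The notation $A\prec B$ means that, for every $\zeta>0$, we have $|A|\le N^\zeta B$ outside an event of probability smaller than any power of $1/N$. Our variables have polynomially bounded moments, so such bounds pass to expectations. By a grid argument, the resolvent bounds hold simultaneously in the spectral parameter and in $X$. Let $G(z)=(H-z)^{-1}$, and let $m(z)$ be the Stieltjes transform of $\rho$, so that $m^2+zm+1=0$.

**(A)** Rigidity [13]: $\lambda_j(0)-\gamma_j\prec N^{-2/3}\min(j,N+1-j)^{-1/3}$.

**(B)** The local law of Ref. [10], Theorem 2.2. Let $A_1,\dots,A_k$ be deterministic and traceless, with $\|A_l\|_2\le C$. Let $\operatorname{Re}z_l$ lie in the bulk, and let $N^{-1+\kappa}\le|\operatorname{Im}z_l|\le1$ for a fixed $\kappa>0$. Then

$$\operatorname{Tr}\prod_lG(z_l)A_l-\operatorname{Tr}\prod_lm(z_l)A_l\prec N^{-\kappa/2}.$$

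**(C)** The local law for deformed Wigner matrices [8]. Let $B$ be deterministic and real symmetric, with $\|B\|_2\le C$. For deterministic unit vectors $u,u'$, bulk $y$ and $N^{-2}\le\eta\le1$,

$$u^T(H+B-y-\mathrm i\eta)^{-1}u'\prec1+(N\eta)^{-1}.$$

Here the entries of $H$ need not be identically distributed.

The hypotheses of Ref. [8] hold in this setting. Its self-consistent equation, $m_B=N^{-1}\operatorname{Tr}(B-m_B-z)^{-1}$, is an $O(N^{-1/2})$ perturbation of the equation for $m$. In the bulk it is therefore stable, with $\operatorname{Im}m_B\ge1/C$. That reference covers $\eta\ge N^{-1+\zeta}$. Smaller $\eta$ follow by polarization from

$$|G_{uu}(y+\mathrm i\eta)|\le(\eta'/\eta)\,|G_{uu}(y+\mathrm i\eta')|,\qquad\eta\le\eta'.\tag{6}$$

This holds for any resolvent, because $|\partial_\eta G_{uu}|\le|G_{uu}|/\eta$.

**(D)** Relaxation of Dyson Brownian motion [14]. Put $\tau=N^{-3/4}$ and $H_\tau=\sqrt{1-\tau}H+\sqrt\tau W$, with $W$ independent of $H$. The spectrum of $H_\tau$ can be coupled to a GOE spectrum so that corresponding bulk gaps differ by $\prec(N^2\tau)^{-1}=N^{-5/4}$. The normalization in Ref. [14] differs from ours by a factor $1+O(1/N)$, which is negligible here.

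**(E)** The bounds of Ref. [15], Theorem 2. For any deterministic symmetric $B$, the probability that $W+B$ has at least $k$ eigenvalues in an interval $I$ is at most $(CN|I|)^k$.

We first control the perturbed eigenvectors in the unperturbed basis.

**Lemma 1.** *Let $z=y+\mathrm i\eta$, with $y$ in the bulk and $\eta=N^{-1+\kappa}$. Put $G=G(z)$, $D=|G|^{1/2}$ and $G_X=(H+XV-z)^{-1}$. Then, for bounded $X$,*

$$\|DVD\|\prec1,\qquad\|D^{-1}G_XD^{-1}\|\prec1.\tag{7}$$

*Proof.* Let $Q=\sum_l\operatorname{Im}G(y+\mathrm i2^l\eta)$, summed over $l\ge0$ with $2^l\eta\le1$. On the event $\|H\|\le3$ we have $|G|\le CQ$. Hence, for any matrix $A$,

$$\|DAD\|_2^2\le C\operatorname{Tr}QAQA^*.$$

Since $Q$ is a combination of $O(\log N)$ resolvents, (B) gives $\|DVD\|\prec1$.

Set $T=V(1+XmV)^{-1}$. The inverse is bounded because $\operatorname{Im}m\ge1/C$. From $T=V-XmVT$ we see that $T$ and $VT$ have bounded traces and bounded Hilbert–Schmidt norms. They therefore differ from their traceless parts $T^\circ$ and $(VT)^\circ$ by $O(1/N)$ times the identity. As $\|D^2\|/N\le N^{-\kappa}$, it follows as before that $\|DTD\|\prec1$.

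Now put $A=VGT^\circ-m(VT)^\circ$. Then

$$DV(G-m)TD-DAD=N^{-1}\big[(\operatorname{Tr}T)\,DVD\,G-m(\operatorname{Tr}VT)\,D^2\big],$$

which has norm $\prec N^{-\kappa}$. Expand $\operatorname{Tr}QAQA^*$ and apply (B) with $k=2,3,4$. The deterministic terms add up to

$$O(\log^2N)\,\|VT^\circ-(VT)^\circ\|_2^2=O(N^{-1}\log^2N).$$

Thus $\|DV(G-m)TD\|\prec N^{-\kappa/4}$.

Direct multiplication gives

$$(H+XV-z)(G-XGTG)=1-X^2V(G-m)TG.$$

In terms of the unitary matrix $U=D^{-1}GD^{-1}$, this reads

$$D^{-1}G_XD^{-1}=\big(U-XU\,DTD\,U\big)\big(1-X^2DV(G-m)TD\,U\big)^{-1}.$$

Both factors have norm $\prec1$. ∎

Let $\psi$ be a normalized eigenvector of $H+XV$ with eigenvalue $\mu$. Since $\psi=(\mu-z)G_X\psi$ and $\|D\|\le\eta^{-1/2}$, Lemma 1 gives

$$|D^{-1}\psi|^2\prec\eta\qquad\text{if }|\mu-y|\le\eta.\tag{8}$$

Take $y=\mu$. Equations (7) and (8) show that $\psi^TV\psi\prec\eta$ and $\psi^TVG_XV\psi\prec\eta$.

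Let $d$ be the distance from $\mu$ to the rest of the spectrum. Second-order perturbation theory, together with the identity

$$\frac1t-\frac t{t^2+\eta^2}=\frac{\eta^2}{t(t^2+\eta^2)},$$

gives $|\mu''|\le2(1+\eta/d)\,|\psi^TVG_XV\psi|$. Since $\kappa$ is arbitrary, we obtain for bulk levels

$$N\lambda_j'(X)\prec1,\qquad N[\lambda_j(X)-\gamma_j]\prec1,\qquad N\lambda_j''(X)\prec1+(Nd)^{-1}.\tag{9}$$

The middle bound follows from the first by (A) and continuity in $X$.

We next replace the levels by smooth functions of the matrices, in the manner of Ref. [16]. For a resolution $\eta_0$, define the smoothed staircase

$$\tilde n(X,y)=-\frac1\pi\operatorname{Im}\operatorname{Tr}\log(H+XV-y-\mathrm i\eta_0)=n(X,y)+\frac1\pi\sum_j\arctan\frac{\eta_0}{\lambda_j(X)-y}.\tag{10}$$

Choose a small $\delta>0$, and set $w=N^{-1+\delta}$ and $\eta_0=N^{-1-2\delta}$. Let $\chi$ be a smooth step, equal to 0 on $(-\infty,0]$ and to 1 on $[1,\infty)$. Put

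$$\tilde\lambda_j(X)=\gamma_j-w+\int_{\gamma_j-w}^{\gamma_j+w}\chi\big(j-\tilde n(X,y)\big)\,dy.$$

With $n$ in place of $\tilde n$, this equals $\lambda_j(X)$ with overwhelming probability, by (9). Equations (9) and (10) also give $\int|\tilde n-n|\,dy\prec Nw\eta_0$ over this window. Hence $N(\tilde\lambda_j-\lambda_j)\prec N^{-\delta}$.

Let $g$ be a test function of the level components of (3), with $|k|\le N^\delta$. Mollify $g$ on the scale $N^{-\delta}$ and evaluate it on the $\tilde\lambda$. The result, $F(H,V)$, differs from the original observable by $\prec N^{-\delta}$. It has two properties:

1. It is invariant under simultaneous orthogonal conjugation of $H$ and $V$.
2. Its derivatives of order at most seven, in $H$ or $V$, along directions $S(u,u')=uu'^T+u'u^T$ with deterministic unit vectors, are $\prec M$, where $M=N^{C\delta}$.

The second property follows from (C), because derivatives of $\tilde n$ are sums of products of resolvent entries. It holds for all $\|V\|_2\le1$ and all $H$ covered by (C). By the resolvent expansion, it persists when one entry of $H$ is moved toward zero. It therefore also controls the Taylor remainders below.

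We now come to the main step, which removes all dependence on the eigenvectors of $V$. Infinitesimal rotations are a known device in Stein's method [17], and the gain from an index occurring an odd number of times is related to Ref. [18].

**Lemma 2.** *If $O$ is a Haar orthogonal matrix independent of $H$, then*

$$\mathbb EF(H,V)-\mathbb EF(H,OVO^T)\prec MN^{-1/2}.$$

*Proof.* For $j<k$ let $A=e_je_k^T-e_ke_j^T$. Let $L_{jk}$ be the derivative along $V\mapsto e^{tA}Ve^{-tA}$, and let $L'_{jk}$ be the same derivative acting on $H$. The two commute, and invariance gives $(L_{jk}+L'_{jk})F=0$. Hence

$$L_{jk}^2F=-L'_{jk}Y,\qquad Y=L_{jk}F.$$

Put $r_j=|Ve_j|$, so that $\sum_jr_j\le\sqrt N$. Since $[A,V]=S(e_j,Ve_k)-S(e_k,Ve_j)$, the function $Y$ and its $H$-derivatives are $\prec M(r_j+r_k)$.

Write $\partial_{jl}$ for the $H$-derivative along $S(e_j,e_l)$. Then

$$L'_{jk}=\sum_l(H_{kl}\partial_{jl}-H_{jl}\partial_{kl}).$$

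Taylor expansion in the single entry $H_{kl}$ gives

$$\mathbb E\,H_{kl}\partial_{jl}Y=\frac1N\mathbb E\,\partial_{kl}\partial_{jl}Y+\frac{\kappa_{kl}}{N^{3/2}}\,\mathbb E\,\Theta+O_\prec\!\Big(\frac{M(r_j+r_k)}{N^2}\Big),\qquad\Theta=\partial_{kl}^2\partial_{jl}Y,\tag{11}$$

where $\kappa_{kl}$ is a bounded multiple of the third moment of $\sqrt NH_{kl}$. This includes the case $k=l$, because the diagonal variance is $2/N$.

The first term of (11) cancels exactly against its counterpart from $H_{jl}\partial_{kl}Y$. Summed over $j,k,l$, the remainders are $\prec MN^{1/2}$. The third-moment terms with $l\in\{j,k\}$ sum to $\prec M$.

It remains to bound $\mathbb E\Theta$ for distinct $j,k,l$. Let $\Sigma=1-2e_le_l^T$. This reflection commutes with $A$ and reverses each of the three directions in $\Theta$. Therefore

$$\Theta(\Sigma H\Sigma,\Sigma V\Sigma)=-\Theta(H,V).$$

We undo the reflection in each argument separately.

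The matrices $\Sigma H\Sigma$ and $H$ differ in law in only $N-1$ independent entries, and the first two moments of those entries agree. Exchanging them one at a time changes $\mathbb E\Theta$ by $\prec N\cdot N^{-3/2}M(r_j+r_k)$.

For the second argument, $\Sigma V\Sigma=V-2S(e_l,u)$, where $u=Ve_l-V_{ll}e_l$ and $|u|\le r_l$. Along the segment from $V$ to $\Sigma V\Sigma$, the norms $r_j$ and $r_k$ do not increase. The vectors $Ve_j$ and $Ve_k$ change by $2|V_{jl}|$ and $2|V_{kl}|$. Combining the two steps,

$$\mathbb E\Theta\prec M\big[(N^{-1/2}+r_l)(r_j+r_k)+|V_{jl}|+|V_{kl}|\big].$$

Since $\sum_{j,l}|V_{jl}|\le N$, the sum over $j,k,l$ is $\prec MN^2$. The terms from $H_{jl}\partial_{kl}Y$ are treated in the same way. We have shown that

$$\mathbb E\,\mathcal LF(H,V)\prec MN^{1/2},\qquad\mathcal L=\sum_{j<k}L_{jk}^2.\tag{12}$$

Now let $\phi(O)=\mathbb EF(H,OVO^T)$. On this function $\mathcal L$ acts as the Laplacian of $SO(N)$, and (12) bounds $\mathcal L\phi$ at every point. The heat flow for a time $t=N^{-1}\log^2N$ therefore changes $\phi$ by $\prec MN^{-1/2}$.

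In this metric $SO(N)$ has Ricci curvature $(N-2)/2$ and diameter $O(\sqrt N)$. The gradient bound of Bakry and Émery [19] states that

$$|\nabla e^{t\mathcal L}\phi|\le e^{-(N-2)t/2}\sup|\nabla\phi|.$$

Since $\nabla\phi$ is polynomially bounded, $e^{t\mathcal L}\phi$ equals the Haar average of $\phi$ up to an error smaller than any power of $1/N$. Averaging over $O(N)$ gives the same result, because $V$ commutes with a reflection. ∎

*Proof of Theorem 1.* We treat the levels first. Differentiate $\mathbb EF(\sqrt{1-t}H+\sqrt tW,V)$ in $t$ and expand in each entry as in (11). The second-moment terms cancel, and the remaining $O(N^2)$ terms are each $\prec MN^{-3/2}$. Replacing $H$ by $H_\tau$ thus costs $\prec\tau MN^{1/2}=MN^{-1/4}$. By Lemma 2 we may then replace $V$ by $\hat V=OVO^T$.

The level curves now have the law of those of $\Lambda+X\hat V$, where $\Lambda$ is the ordered diagonal matrix of eigenvalues of $H_\tau$, independent of $\hat V$. Likewise, $W+XV$ corresponds to $\Lambda^W+X\hat V$. Lemma 1 holds for $(\Lambda,\hat V)$, because its statement is invariant under conjugation.

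Couple $\Lambda$ and $\Lambda^W$ by (D), and set

$$\Xi=\Lambda^W-\Lambda-(\Lambda^W_{ii}-\Lambda_{ii}).$$

Then $\Xi_{jj}\prec|j-i|N^{-5/4}$ for all $j$. In the bulk this follows by summing gaps, and outside the bulk it follows from (A).

Take $z=\gamma_i+\mathrm i\eta$ with $\eta=N^{-1+2\delta}$. By (A), $|\Lambda_{jj}-z|\ge|j-i|/(CN)$, so $\|D\Xi D\|\prec N^{-1/4}$. A Neumann series extends the second bound in (7), and hence (8), to $\Lambda+t\Xi+X\hat V$ for all $t\in[0,1]$, with the same $D$.

While an eigenvalue $\mu$ of this matrix is within $\eta$ of $\gamma_i$, it therefore satisfies

$$d\mu/dt=\psi^T\Xi\psi\prec N^{-1/4}\eta.$$

By (9), the levels with $|k|\le N^\delta$ start within $\eta/2$ of $\gamma_i$, so they never leave this range. Hence the level components of $Z$ in the two models differ by $\prec N^{2\delta-1/4}$. For small $\delta$, this proves equivalence of the level components, with an exponent $\sigma_0>0$ and for every $p$.

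To include the velocities, put $\sigma=\sigma_0/9$. Consider the levels with $|k|\le N^\sigma+1$ at a given $X_\alpha$. By (9), they lie in a deterministic interval of length $O(N^{-1+\sigma})$. Cover it by $O(N^{4\sigma})$ overlapping intervals of length $O(N^{-1-3\sigma})$.

In the Gaussian family, (E) shows that a gap smaller than $2N^{-1-3\sigma}$ has probability $O(N^{-2\sigma})$. A test function with Lipschitz constant $N^{3\sigma}$ transfers this bound to the other family, for gaps smaller than $N^{-1-3\sigma}$.

Let $h=N^{-6\sigma}$. In the absence of such gaps, (9) shows that the gaps stay above $N^{-1-3\sigma}/2$ on $[X_\alpha,X_\alpha+h]$. It also shows that

$$N\lambda_j'(X_\alpha)-\frac Nh\big[\lambda_j(X_\alpha+h)-\lambda_j(X_\alpha)\big]\prec N^{-3\sigma}.$$

The difference quotients are functions of the levels, with Lipschitz constant $2/h$. Comparing them costs $O(N^{6\sigma-\sigma_0})$. The total error is $O(N^{-2\sigma})$. ∎

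Equivalence carries over to the correlators. By (9), for any $\zeta>0$, only labels with $|k|\le N^\zeta$ contribute to (4), and the corresponding components of $Z$ are $\prec N^\zeta$. Truncation then gives agreement, to $O(N^{-\sigma})$ with a smaller $\sigma$, of all fixed moments, of $c(X)$, and of both sums in $\tilde c(X)$.

For the staircase, let $\varphi$ be a function on $\mathbb Z^p$ of at most polynomial growth, and include $0$ among the $X_\alpha$. With overwhelming probability,

$$N\int_{\lambda_i(0)}^{\lambda_{i+1}(0)}\varphi(\nu)\,dE$$

is a function of the levels with $|k|\le N^\zeta$. Its size and Lipschitz constant are $O(N^{C\zeta})$. Sum over $i$ with $\gamma_i\in J$ and divide by $N|J|$. The ends of $J$ contribute $\prec N^{-b}$. Hence equivalent families have the same $v(X)$, and the same law of $\nu$ in total variation, up to $O(N^{-\sigma})$.

We turn to the dependence on the perturbation. By Theorem 1 we may take $H=W$, and by invariance $V=\operatorname{diag}(a_1,\dots,a_N)$. Every expectation is then a symmetric function of $a$. The next lemma is a variant of the expansions of symmetric functions in Ref. [20].

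**Lemma 3.** *Let $\Phi(a)$ be symmetric, with third partial derivatives bounded by $M$ on the unit ball. Let $a$ and $a'$ lie on the sphere $\sum a_k=0$, $\sum a_k^2=1$, and let both have effective rank at least $R_0$. Then $|\Phi(a)-\Phi(a')|\le CMR_0^{-1/2}$.*

*Proof.* At a point $a$ of the sphere, choose two indices $l,l'$ with $|a_l|,|a_{l'}|\le2N^{-1/2}$. For any $k$, let $a^0$ be $a$ with the coordinates $k,l,l'$ set to zero. At $a^0$, the derivatives of $\Phi$ are symmetric in these indices. Expanding about $a^0$ gives

$$\partial_k\Phi(a)-\partial_l\Phi(a)=(a_k-a_l)\,(\partial_l^2-\partial_l\partial_{l'})\Phi(a^0)+O\big(M(a_k^2+N^{-1})\big).$$

Replacing $a^0$ by $a$ on the right preserves the form of the error. Therefore

$$\partial_k\Phi(a)=\beta_0+\beta_1a_k+O\big(M(a_k^2+N^{-1})\big),$$

with $\beta_0$ and $\beta_1$ independent of $k$. The first two terms form a vector normal to the sphere. Since $\sum a_k^4\ge1/N$, the tangential gradient has norm at most $CM(\sum a_k^4)^{1/2}$.

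Order both $a$ and $a'$ increasingly, so that $a\cdot a'\ge0$. The chord between them has norm at least $2^{-1/2}$ throughout. Its projection onto the sphere has length at most $\pi/2$, and on it $\sum a_k^4\le4/R_0$. Integrating the gradient along this arc proves the claim. ∎

*Proof of Theorem 2(a).* Apply Lemma 3 to $\Phi(a)=\mathbb EF(W,\operatorname{diag}a)$. The level statistics differ by $\prec N^{-\delta}+N^{C\delta-b/2}$, which is an inverse power of $N$ for small $\delta$. The velocities and the correlators follow exactly as above. ∎

For slowly growing $R$, the factors $N^\zeta$ hidden in $\prec$ must be removed. We do this with a moment estimate based on the loop equation, a method used for $\beta$-ensembles in Ref. [21].

**Lemma 4.** *Let $\|B\|_2\le C$, and now write $G(z)=(W+B-z)^{-1}$. For $y$ in the bulk and any real unit vector $u$, we have $\mathbb E|G_{uu}(y+\mathrm i/N)|^3\le C'$.*

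*Proof.* Let $z=y+\mathrm iK/N$ with $1\le K\le N^{1/4}$. Put $s=N^{-1}\operatorname{Tr}G(z)$ and $P=1+zs+s^2$. Gaussian integration by parts in $\operatorname{Tr}WG$ gives, for a smooth function $\varphi$ of $W$,

$$\mathbb E\,P\varphi=\mathbb E\Big[\Big(\frac{\operatorname{Tr}BG}N-\frac{\operatorname{Tr}G^2}{N^2}\Big)\varphi\Big]+\frac1{N^2}\sum_{j,k}\mathbb E\,G_{jk}\partial_{jk}\varphi.$$

Take $\varphi=P\bar P^2$. We have

$$\partial_{jk}s=-\frac2N(G^2)_{jk},\qquad\frac{\operatorname{Tr}|G|^2}{N^2}\le\frac{|s|}K,\qquad\frac{\operatorname{Tr}|G|^3}{N^3}\le\frac{|s|}{K^2},\qquad|s|\le C(1+|P|^{1/2}).$$

Also $N^{-1}\operatorname{Tr}BG\prec N^{-1/2}$, by (C) in the eigenbasis of $B$. It follows that

$$\mathbb E|P|^4\le C\,\mathbb E\Big[\frac{|\operatorname{Tr}BG|}N|P|^3+\frac{|P|^3+|P|^{7/2}}K+\frac{|P|^2+|P|^3}{K^2}\Big].$$

Young's inequality gives $\mathbb E|P|^4\le CK^{-4}$. Now $P=(s-m)(s-1/m)$, where $\operatorname{Im}s>0$ and $\operatorname{Im}(1/m)\le-1/C$. Hence $\mathbb E|s-m|^4\le CK^{-4}$.

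Rotate $u$ to $e_1$. We use Schur's formula, and the fact that $\eta\operatorname{Im}G(y+\mathrm i\eta)^{-1}$ need not be controlled directly: for the minor, $\operatorname{Im}G(y+\mathrm i/N)\ge K^{-1}\operatorname{Im}G(z)$ as quadratic forms. This gives

$$|G_{11}(y+\mathrm i/N)|^{-1}\ge K^{-1}\sum_jw_j(\xi_j+b_j)^2.$$

Conditionally on the minor, the $\xi_j$ are independent standard Gaussians and the $b_j$ are constants. The $w_j\le1/K$ are the eigenvalues of $N^{-1}\operatorname{Im}G(z)$ for the minor.

By interlacing, $\sum_jw_j=\operatorname{Im}s+O(1/K)$. For large $K$, this sum exceeds a constant $c_0>0$ with probability at least $1-CK^{-4}$. On that event, averaging over the $\xi_j$ gives

$$\mathbb E_\xi\,e^{-K\sum_jw_j(\xi_j+b_j)^2}\le\prod_j(1+2Kw_j)^{-1/2}\le e^{-c_0K/2}.$$

The sum in the exponent is thus below $c_0/4$ with probability at most $e^{-c_0K/4}$. Hence

$$\mathbb P\big(|G_{11}(y+\mathrm i/N)|>4K/c_0\big)\le CK^{-4},\qquad K\le N^{1/4}.$$

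Larger values are controlled by (C) and $|G_{11}|\le N$. Integrating the tail proves the lemma. ∎

*Proof of Theorem 2(b).* By Theorem 1 and its consequence for $\nu$, we may take both families Gaussian. Fix $E$, and use (10) with $\eta_0=\theta/N$, where $0<\theta\le1$.

By (E), with probability at least $1-C\sqrt\theta$, every $t_j=N(\lambda_j-y)$ satisfies $|t_j|\ge\sqrt\theta$. In that case

$$\Big|\arctan\frac\theta{t_j}-\frac{\theta t_j}{1+t_j^2}\Big|\le\frac{C\sqrt\theta}{1+t_j^2}.$$

Summing over $j$ gives $|\tilde n-n|\le C\sqrt\theta\,|s(y+\mathrm i/N)|$. Lemma 4 and Markov's inequality then show that $\mathbb P(|\tilde n-n|>1/8)\le C\sqrt\theta$.

Given $\mathcal A\subset\mathbb Z^p$, choose a smooth function with values in $[0,1]$ that equals $1_{\mathcal A}$ within maximum distance $1/4$ of each lattice point. Its first three derivatives can be bounded independently of $\mathcal A$. Evaluate it on the smoothed staircase vector, and call the expectation $\Phi(a)$. Then $\Phi(a)$ is within $C\sqrt\theta$ of $\mathbb P(\nu\in\mathcal A)$.

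Every term in a third derivative of $\Phi$ contains exactly three resolvent entries. By Lemma 4, Eq. (6) and polarization, these derivatives are at most $C\theta^{-3}$. Lemma 3 now bounds the total variation distance by

$$C\big(\sqrt\theta+\theta^{-3}R_0^{-1/2}\big).$$

Take $\theta=R_0^{-1/7}$ and average over $E$. ∎

*Proof of Theorem 3.* For the GOE, each eigenvector is distributed as $\xi/|\xi|$, where $\xi$ is a standard Gaussian vector. The velocity therefore has the law of $N\sum_ka_k\xi_k^2/|\xi|^2$, as is known for finite rank [5].

Since $|\xi|$ is independent of $\xi/|\xi|$, each fixed moment equals that of $\sum_ka_k\xi_k^2$ times $1+O(1/N)$. The latter variable has cumulants $2^{q-1}(q-1)!\operatorname{Tr}V^q$. Theorem 1 transfers the moments to $H$.

If $R\to\infty$, then $|\operatorname{Tr}V^q|\le R^{-(q-2)/4}\to0$ for all $q\ge3$, and the limit is Gaussian. Conversely, all moments are bounded. A Gaussian limit therefore forces the fourth cumulant, $48/R+o(1)$, to vanish. ∎

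Equation (5) suggests an interpretation of the asymmetry seen in Ref. [3], which was attributed there to the finite data set. If $V$ is proportional to the traceless part of a projector of rank $r\ll N$, the velocity is asymptotically a centered $\chi^2_r$ variable. Its skewness is $\sqrt{8/r}$, and small negative values are more frequent than small positive ones. This is the sign that was reported. Sanding one edge plausibly acts on a limited number of channels, in which case the asymmetry would persist with more data at the same frequencies. This remark is a heuristic. We have not derived a matrix model for the plate or reanalyzed its data.

In conclusion, parametric level statistics of real Wigner matrices are independent of the distribution of the entries for every perturbation, local or extended. The staircase laws and the velocity distribution all take the Simons–Altshuler form exactly when the effective rank diverges. For the three correlators in Eq. (4), our proof requires that rank to grow as some power of $N$. Since the velocity kurtosis measures the rank, a single measurable number determines, within this class of models, whether the universal theory applies.
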